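\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\spn}{\mathtt{sp}}
\newcommand{\imb}{\mathtt{imb}}
\newcommand{\lstd}{\ensuremath{\lambda\text{-}\mathcal{D}_{\mathtt{sp}}}}
\newcommand{\outerface}{v_0^*}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Separation Fairness Has a Short Extremal Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Redistricting plans are often audited against random plans drawn from a spanning tree distribution. Chen, Munagala and Sankar proved that the smoothly balanced version of this distribution, for two districts on a grid, has separation fairness: any two adjacent vertices share a district with probability bounded away from zero. Their proof combines an injection between random walks with a long case analysis. We give a short, self-contained proof of their theorem. To move a district boundary off a given edge, we minimize a single potential over all local modifications of the boundary. If the minimizer still used the edge, it would contain three parallel strands, and three parallel strands can always be shortened. The argument is the same at the border of the grid and in its interior, and it uses no random walks. It also shows that any $q$ edges are simultaneously cut with probability exponentially small in $q$.
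\end{abstract}

\section{Introduction}

A common way to test an electoral map for gerrymandering is to compare it with a large ensemble of random maps. Such a test is only as good as the distribution behind the ensemble. If that distribution almost always puts a district line between two particular neighbors, then it has a bias of its own. This paper gives a simple proof of a recent theorem that rules out this behavior on grids.

\subsection{Plans and Spanning Tree Distributions}

The precincts of a state are the vertices of a graph $G$. A plan with two districts, or \emph{2-partition}, is a partition $P=\{S,T\}$ of the vertices into two nonempty sets that induce connected subgraphs. Its \emph{spanning tree score} $\spn(P)$ is the number of spanning trees of $G[S]$ times the number of spanning trees of $G[T]$. Its \emph{imbalance} is $\imb(P)=\frac12\bigl||S|-|T|\bigr|$. For $\lambda\ge 0$, the \emph{$\lambda$-smooth spanning tree distribution} \lstd{} is given by
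\[
\Pr[P]\;\propto\;\spn(P)\,\eu^{-\lambda\,\imb(P)}.
\]
The first factor favors compact districts~\cite{PT}, and the second favors districts of equal size.

\subsection{Separation Fairness and the Result}

The following notion is due to Chen, Munagala and Sankar~\cite{CMS}.

\begin{definition}[Separation Fairness]
A distribution on partitions of $G$ is \emph{$\alpha$-fair} if, for each edge of $G$, the probability that its endpoints lie in the same part is at least $\alpha$.
\end{definition}

\paragraph{Main Result.}
The main theorem of~\cite{CMS} says that for each $\lambda\ge0$ there is an $f_\lambda>0$ such that \lstd{} is $f_\lambda$-fair on every grid whose sides exceed a constant. We prove it in the following explicit form. Throughout, $K=1045^2$. We have not tried to make this number small.

\begin{theorem}\label{thm:main}
For all $\lambda\ge0$ and all $m,n\ge13$, the distribution \lstd{} on 2-partitions of the $m\times n$ grid is $f_\lambda$-fair, where
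\[
f_\lambda=\frac{1}{1+(8\eu^{\lambda})^{K}}.
\]
\end{theorem}

The proof also handles several edges at once. An exponential bound of the following kind is proved in~\cite{CMS} for $q=o(\sqrt{mn})$ well-spaced edges. We need neither restriction.

\begin{corollary}\label{cor:group}
In the setting of Theorem~\ref{thm:main}, any $q$ distinct edges are all cut with probability at most $(1-f_\lambda)^{q/(2K)}$.
\end{corollary}

\paragraph{Technical Contribution.}
We keep the overall plan of~\cite{CMS}. A 2-partition is a cycle in the dual graph. One shows that a cycle through a given edge can be rerouted locally to avoid that edge, without a new visit to the outer face. One also shows that such a rerouting loses at most a constant factor in probability. We replace the proofs of both steps.

The first step is the hard one. In~\cite{CMS} the rerouting is constructed by hand, starting from eight interior configurations and twelve border configurations, many of which branch further. We instead charge each dual vertex $4^{-d}$, where $d$ is its distance from the line through the given edge, and take the cheapest local modification of the cycle. A strand of this cycle could be pushed away from the line, at a saving, unless another strand blocks it. So a strand through the given edge must have a stack of parallel strands behind it. But three parallel strands can always be reconnected into a cycle on fewer vertices, which is cheaper still. This argument takes up Section~\ref{sec:reroute}.

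For the second step, \cite{CMS} adapts Wilson's algorithm and builds an injection between random walks by moving their erased loops. We use the fact that $\spn(P)$ counts the dual forests rooted on the cycle, and that adding a root of degree four divides this count by at most four. Finally, our rerouting applies to cycles of every length. We therefore do not need the estimate of~\cite{CPT} that is used in~\cite{CMS} to discard short cycles. The only results that we quote are two textbook facts about planar duality.

\subsection{Related Work}

\paragraph{Spanning Trees in Redistricting.}
Spanning trees underlie the ReCom chain of DeFord, Duchin and Solomon~\cite{DDS} and later samplers such as the balanced up-down walk~\cite{BUD}. Procaccia and Tucker-Foltz~\cite{PT} relate the score of a plan to the length of its boundary. Cannon, Pegden and Tucker-Foltz~\cite{CPT} show that balanced plans on grids can be sampled in polynomial time. We know of no proof of Theorem~\ref{thm:main} other than the one in~\cite{CMS}. The dual description of two-component forests is standard; see Kassel, Kenyon and Wu~\cite{KKW}.

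\paragraph{Local Moves on Lattice Cycles.}
The individual moves that we use have earlier sources. Removing a U-turn, flipping a corner and pushing an edge sideways are the BFACF moves for self-avoiding walks~\cite[Chapter~9]{MS}. The observation that a corner can only be blocked by another corner appears, in primal form, as the Elbow Lemma of~\cite{CMS}. Splitting a cycle with one switch and merging the pieces with another is a known device for Hamiltonian cycles of grids; see Kazazi~\cite{Kaz}. The resolution of thin structures in~\cite{CMS} is in the same spirit. Our contribution is the extremal choice and the reduction to parallel strands, which together remove the case analysis.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be the $m\times n$ grid, with $m,n\ge13$. We draw its vertices as the unit \textbf{cells} of the rectangle $[0,m]\times[0,n]$. The edges of the \textbf{dual graph} $G^*$ are then the unit segments that separate two cells. The vertices of $G^*$ are the lattice points strictly inside the rectangle, called \textbf{inner points}, and one vertex $\outerface$ formed by identifying all lattice points on the border. Each inner point has degree four, and each dual edge has an inner endpoint.

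For a set $X$ of cells, let $\partial X$ be the set of dual edges with a cell of $X$ on exactly one side. Then $\partial(X\sd Y)=\partial X\sd\partial Y$. For a single cell $c$, the set $\partial c$ is a cycle. It has length four if all corners of $c$ are inner points, and length two or three otherwise. Cycles are always simple, and we identify them with their edge sets.

\subsection{Partitions as Dual Cycles}

We use two standard facts about a connected plane graph and its dual (see~\cite[Section~4.6]{Diestel} and~\cite[Section~9.2]{LP}).
\begin{enumerate}
\item[(D1)] The map $\{S,T\}\mapsto\partial S$ is a bijection from the 2-partitions of $G$ to the cycles of $G^*$.
\item[(D2)] An edge set is a spanning tree of $G$ if and only if the duals of the remaining edges form a spanning tree of $G^*$.
\end{enumerate}
By (D1), we may treat \lstd{} as a distribution on dual cycles $C$ and write $\spn(C)$ and $\imb(C)$. An edge $e$ of $G$ is cut exactly when its dual $e^*$ lies on $C$.

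\subsection{The Spanning Tree Score via Rooted Forests}

\begin{definition}[Rooted Forest]
Let $A$ be a nonempty set of dual vertices. A spanning forest of $G^*$ is \emph{rooted at $A$} if each of its trees contains exactly one vertex of $A$. Let $\rho(A)$ be the number of such forests.
\end{definition}

\begin{claim}\label{claim:forests}
The counts $\rho$ have the following properties.
\begin{enumerate}
\item[(a)] $\spn(C)=\rho(V(C))$ for every dual cycle $C$.
\item[(b)] $\rho(A)\le4\rho(A\cup\{p\})$ for every nonempty $A$ and every inner point $p$.
\item[(c)] $\rho(A)\le\rho(A')$ if $\emptyset\ne A'\subseteq A$ and $G^*[A]$ is connected.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Fix a cut edge $g$. By adding $g$, the pairs of spanning trees of the two parts correspond to the spanning trees of $G$ that use no other cut edge. By (D2), these correspond to the spanning trees of $G^*$ that contain the path $C\setminus\{g^*\}$. By deleting the edges of this path, these in turn correspond to the forests rooted at $V(C)$.

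(b) We may assume that $p\notin A$. In a forest rooted at $A$, delete the first edge on the path from $p$ to its root. The result is rooted at $A\cup\{p\}$. This map is at most four-to-one because $p$ has degree four.

(c) Fix a spanning forest of $G^*[A]$ with exactly one vertex of $A'$ in each tree. Adding its edges is an injection from the forests rooted at $A$ to the forests rooted at $A'$.
\end{proof}

\section{Separation Fairness on the Grid}\label{sec:fair}

In this section we state the rerouting theorem and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:group} from it. The rerouting theorem is proved in Section~\ref{sec:reroute}.

\subsection{Local Modifications of Dual Cycles}

For each dual edge $e^*$, fix an inner endpoint $o$. The \textbf{window} of $e^*$ is the square $o+[-522,522]^2$. It contains at most $K$ cells, at most $K$ inner points and at most $2K$ dual edges. We write $W$ for the set of inner points in the window. These points form a rectangular subgrid that contains $o$.

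\begin{definition}[Local Modification]
A dual cycle $C'$ is a \emph{local modification} of a dual cycle $C$ at $e^*$ if
\begin{enumerate}
\item $C'=C\sd\partial X$ for some set $X$ of cells in the window of $e^*$, and
\item $C'$ visits $\outerface$ only if $C$ does.
\end{enumerate}
\end{definition}

For a fixed $e^*$, this relation is reflexive and transitive.

\begin{theorem}[Rerouting]\label{thm:reroute}
Every dual cycle through an edge $e^*$ has a local modification at $e^*$ that avoids $e^*$.
\end{theorem}

\subsection{Rerouting Implies Theorem~\ref{thm:main}}\label{sec:implies}

Fix $e^*$. For each cycle $C$ through $e^*$, choose a local modification $C'=C\sd\partial X$ that avoids $e^*$.

The set $A=V(C)\cup W$ induces a connected subgraph, since $C$ and $W$ both contain $o$. By the definition of a local modification, $V(C')\subseteq A$. So Claim~\ref{claim:forests} gives
\[
\spn(C)=\rho(V(C))\le4^{K}\rho(A)\le4^{K}\rho(V(C'))=4^{K}\spn(C').
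\]
Only the cells of $X$ change sides, so $\imb(C')\le\imb(C)+K$. Hence $\Pr[C]\le(4\eu^\lambda)^K\Pr[C']$. The pair $(C',X)$ determines $C$, so each $C'$ is chosen for at most $2^K$ cycles $C$. Summing over $C$, we obtain
\begin{equation}\label{eq:compare}
\Pr[e\text{ is cut}]\le(8\eu^\lambda)^K\,\Pr[e\text{ is not cut}].
\end{equation}
The two probabilities add up to one, and Theorem~\ref{thm:main} follows.\qed

\subsection{Extension to Several Edges}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
The map $C\mapsto C'$ changes no edge outside the window. So~\eqref{eq:compare} remains true after conditioning on any event of positive probability that depends only on edges outside the window.

From the $q$ given edges, repeatedly select one and discard all those whose duals lie in its window. This selects edges $e_1,\dots,e_r$ with $r\ge q/(2K)$, such that $e_j^*$ is outside the window of $e_i^*$ whenever $j>i$. Given that $e_{i+1},\dots,e_r$ are cut, $e_i$ is cut with probability at most $1-f_\lambda$. Multiplying these bounds proves the corollary.
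\end{proof}

\section{Existence of Reroutings: Proof of Theorem~\ref{thm:reroute}}\label{sec:reroute}

Fix a cycle $C$ through $e^*$. Suppose, for a contradiction, that every local modification of $C$ at $e^*$ contains $e^*$.

\subsection{The Extremal Cycle}

Choose coordinates so that $o=(0,0)$ and $e^*$ is horizontal. The inner points form a grid of size at least $12\times12$. So, after reversing the $y$-axis if necessary, there is a box of inner points
\[
B=\{t,t+1,\dots,t+11\}\times\{0,1,2\}\qquad\text{with } -11\le t\le0 .
\]
Among all local modifications of $C$, let $D$ minimize the \textbf{potential}
\[
\Phi(D)=\sum_{\text{inner points }(x,y)\text{ on }D}4^{-|y|}.
\]
Then $e^*\in D$. By transitivity, no local modification of $D$ has smaller potential. Each move below changes $D$ by the boundary of at most four cells of the window, and any vertex that it adds is an inner point. So whenever a move produces a cycle, that cycle is a local modification of $D$.

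Note that $D$ is not the boundary of a single cell $c$. Otherwise $c$ would have $e^*$ as a side and so lie in the window. The boundary of the cell $[t,t+1]\times[1,2]$ would then be a local modification that avoids $e^*$. Since one cycle cannot properly contain another, we conclude that
\begin{equation}\label{eq:nocell}
\partial c\not\subseteq D\qquad\text{for every cell }c.
\end{equation}

\begin{definition}[Elbow]
An \emph{elbow} is a point of $W$ at which $D$ uses the upward edge and the rightward edge.
\end{definition}

\begin{definition}[Staircase and Bundle]
A \emph{staircase} is a path in $W$ in which every step goes right or down. A \emph{$(k,\ell)$-bundle} is a family of $k$ staircases $\gamma+(i,i)$, $0\le i<k$, each with $\ell$ edges.
\end{definition}

The staircases of a bundle are vertex-disjoint, because $x-y$ increases at each step of a staircase and is unchanged by the shift $(1,1)$.

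\subsection{Technical Lemmas}

The first two lemmas describe $D$ around a single cell. The other two show that $D$ has no large bundle.

\begin{lemma}[U-Turns]\label{lem:uturn}
No cell of the window has three sides on $D$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nocell}, the boundary of such a cell would be a 4-cycle whose fourth edge is not on $D$. Replacing the three sides by the fourth would remove two inner points and lower $\Phi$.
\end{proof}

\begin{lemma}[Elbows Propagate]\label{lem:elbow}
Let $p=(x,y)$ be an elbow with $y\ge0$, and suppose that the cell $c=p+[0,1]^2$ lies in the window. Then $p'=p+(1,1)$ is an elbow.
\end{lemma}

\begin{proof}
The two edges of $D$ at $p$ are sides of $c$. If $p'$ were not an inner point, then by~\eqref{eq:nocell} the cycle $\partial c$ would be a triangle whose third edge is not on $D$. Using that edge to bypass $p$ would lower $\Phi$. So $p'$ is an inner point. It lies on $D$, since otherwise we could lower $\Phi$ by going through $p'$ instead of $p$. By Lemma~\ref{lem:uturn}, $D$ uses neither the leftward nor the downward edge at $p'$. Hence $p'$ is an elbow.
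\end{proof}

\begin{lemma}[Three Strands]\label{lem:switch}
The cycle $D$ contains no $(3,9)$-bundle.
\end{lemma}

\begin{proof}
We first define a \emph{switch}. Suppose that a union $H$ of vertex-disjoint cycles contains staircases $a_0a_1a_2a_3$ and $b_0b_1b_2b_3$, where $b_i=a_i+(1,1)$. If the first step goes right, then $a_1b_0$ is an edge of $G^*$. If it goes down, then $a_0b_1$ is an edge. In the same way, one of $a_3b_2$ and $a_2b_3$ is an edge. Call these two edges the \emph{rungs}. They are not in $H$, since each of $a_1,a_2,b_1,b_2$ already has two edges on its own staircase.

The switch deletes the part of each staircase between the rungs, and adds the rungs. The two deleted paths have four edges in total, and together with the rungs they bound a pair of adjacent cells. The result is again a union of vertex-disjoint cycles. It has lost two inner points and gained no vertex. If the two staircases were on different cycles, the switch merges these cycles. If they were on the same cycle, that cycle either remains a single cycle or splits into two, with one rung on each.

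Now suppose that $D$ contains a bundle $a_0\cdots a_9$, $b_0\cdots b_9$, $c_0\cdots c_9$, as in Figure~\ref{fig:switch}. Switch $a_3\cdots a_6$ with $b_3\cdots b_6$. If $D$ splits, then $b_0\cdots b_3$ and $b_6\cdots b_9$ lie on different cycles, because they are joined to different rungs. The path $c_0\cdots c_9$ is untouched, so it lies on one of the two cycles. Choose $i\in\{0,6\}$ so that $b_i\cdots b_{i+3}$ lies on the other one, and switch it with $c_i\cdots c_{i+3}$. This merges the two cycles.

After one switch or two, we have a single cycle on a proper subset of the vertices of $D$. Its potential is smaller, which is a contradiction.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.5,line join=round,line cap=round]
\begin{scope}
\draw[gray!35] (0,-3) grid (8,2);
\draw[very thick] (0,0)--(2,0)--(2,-1)--(3,-1)--(3,-2)--(5,-2)--(5,-3)--(6,-3);
\draw[very thick] (1,1)--(3,1)--(3,0)--(4,0)--(4,-1)--(6,-1)--(6,-2)--(7,-2);
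\draw[very thick] (2,2)--(4,2)--(4,1)--(5,1)--(5,0)--(7,0)--(7,-1)--(8,-1);
\node[left] at (0,0) {$a_0$};
\node[left] at (1,1) {$b_0$};
\node[left] at (2,2) {$c_0$};
\node[right] at (6,-3) {$a_9$};
\node[right] at (7,-2) {$b_9$};
\node[right] at (8,-1) {$c_9$};
\node at (4,-4.2) {(a)};
\end{scope}
\begin{scope}[xshift=10.5cm]
\fill[gray!25] (3,-2) rectangle (4,0);
\draw[gray!35] (0,-3) grid (8,2);
\draw[very thick,red] (0,0)--(2,0)--(2,-1)--(3,-1)--(3,1)--(1,1);
\draw[very thick,blue,dashed] (6,-3)--(5,-3)--(5,-2)--(4,-2)--(4,-1)--(6,-1)--(6,-2)--(7,-2);
\draw[very thick,red] (2,2)--(4,2)--(4,1)--(5,1)--(5,0)--(7,0)--(7,-1)--(8,-1);
\node at (4,-4.2) {(b)};
\end{scope}
\begin{scope}[xshift=21cm]
\fill[gray!25] (3,-2) rectangle (4,0);
\fill[gray!25] (6,-2) rectangle (7,0);
\draw[gray!35] (0,-3) grid (8,2);
\draw[very thick] (0,0)--(2,0)--(2,-1)--(3,-1)--(3,1)--(1,1);
\draw[very thick] (6,-3)--(5,-3)--(5,-2)--(4,-2)--(4,-1)--(6,-1)--(6,0)--(5,0)--(5,1)--(4,1)--(4,2)--(2,2);
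\draw[very thick] (7,-2)--(7,-1)--(8,-1);
\node at (4,-4.2) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A $(3,9)$-bundle. (b) The first switch leaves two cycles, drawn solid and dashed. In this example the third staircase is on the same cycle as $b_0$, so we take $i=6$. (c) The second switch restores a single cycle.}
\label{fig:switch}
\end{figure}

\begin{lemma}[Bundles Extend]\label{lem:grow}
If $D$ contains a $(2k+1,\ell)$-bundle with $k\ge1$ and $\ell\ge2$, then it contains a $(k,\ell+1)$-bundle. Consequently, $D$ contains no $(511,2)$-bundle.
\end{lemma}

\begin{proof}
For $0\le i\le2k$, let $z_i$ be the last vertex of the $i$th staircase, and let $s_i$ be the vertex before it. Consider an index $0<i<2k$. The left and upper neighbors of $z_i$ differ by $(1,1)$. One of them is $s_i$, so the other is $s_{i-1}$ or $s_{i+1}$. Since $\ell\ge2$, that vertex already has both of its edges of $D$ on its own staircase. So $D$ continues from $z_i$ by a step right or down. The new point is in $W$, because it lies in the square with opposite corners $z_{i-1}$ and $z_{i+1}$.

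It is impossible for $D$ to continue right from $z_i$ and down from $z_{i+1}$. These two edges are the bottom and right sides of the cell $z_i+[0,1]^2$. The upper left corner of this cell is $s_i$ or $s_{i+1}$, so its left side or its top side is also on $D$, contrary to Lemma~\ref{lem:uturn}.

Thus, in order of increasing $i$, the $2k-1$ continuations consist of some down steps followed by some right steps. Some $k$ consecutive ones agree, and they give a $(k,\ell+1)$-bundle.

Starting from a $(511,2)$-bundle, seven applications leave $255$, $127$, $63$, $31$, $15$, $7$ and finally $3$ staircases. The last bundle is a $(3,9)$-bundle, which Lemma~\ref{lem:switch} excludes.
\end{proof}

\subsection{Completing the Proof}

\paragraph{Step 1: There is no elbow in $B$.}
Suppose that $p\in B$ is an elbow. The square $p+[0,511]^2$ lies in the window. By Lemma~\ref{lem:elbow}, the points $p+(i,i)$ with $0\le i\le511$ are all elbows. In particular, all lattice points of this square are in $W$. The edges of $D$ at the first $511$ of these elbows form a $(511,2)$-bundle, contrary to Lemma~\ref{lem:grow}.

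The potential and the window are invariant under $x\mapsto-x$ and under $y\mapsto-y$, so the mirror images of this argument are also valid. Therefore:
\begin{enumerate}
\item[(i)] At no point of $B$ does $D$ use both a horizontal edge and the upward edge.
\item[(ii)] At no point of $B$ with $y=0$ does $D$ use both a horizontal edge and the downward edge.
\end{enumerate}

\paragraph{Step 2: The cycle runs along all three rows of $B$.}
Call a row of $B$ \emph{full} if $D$ uses both horizontal edges at each of its points. Row $0$ contains $o$, where $D$ uses the horizontal edge $e^*$. By (i) and (ii), $D$ cannot turn in this row. So row $0$ is full.

Suppose that row $j$ is full, where $j\in\{0,1\}$. Then $D$ visits row $j+1$ of $B$. Otherwise we could replace the point $(t+1,j)$ by a detour through $(t,j+1)$, $(t+1,j+1)$ and $(t+2,j+1)$, which would change $\Phi$ by $3\cdot4^{-j-1}-4^{-j}<0$.

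At any point of $D$ in row $j+1$ of $B$, the downward edge is unused because row $j$ is full. So $D$ uses a horizontal edge there, and by (i) it uses both. The neighbors of this point in the row are then on $D$, and the same reasoning applies to them. Hence row $j+1$ is full.

All three rows of $B$ are therefore full. The horizontal path from $(t,0)$ to $(t+9,0)$ and its shifts by $(1,1)$ and $(2,2)$ form a $(3,9)$-bundle in $D$. This contradicts Lemma~\ref{lem:switch} and proves Theorem~\ref{thm:reroute}.\qed

\section{Conclusion}

We derived separation fairness for two districts on a grid from one extremal choice and a count of rooted forests. The extremal choice gives less information about the rerouting than an explicit construction does. The modification in~\cite{CMS} changes the size of a district by at most three, whereas we bound the change only by $K$. Their fairness constant therefore decays more slowly than ours as $\lambda\to\infty$. For each fixed $\lambda$, both arguments give a positive constant that does not depend on the grid, which is what the theorem asserts.

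We do not address the two questions left open in~\cite{CMS}, on exactly balanced partitions and on more than two districts. An example in~\cite{CMS} shows that local changes cannot always preserve exact balance. For more districts, the boundary is a graph with branch points, and it is natural to ask whether minimizing the same potential still clears a given edge.

\end{document}
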